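\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\renewcommand\phi\varphi
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\w}{\mathbf{w}}

\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}

\title[Normal numbers from $\phi$, $\sigma$, and $\lambda$]{A short proof that
$\phi$, $\sigma$, and $\lambda$ generate normal numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a composition of copies of Euler's function $\phi$, the
divisor sum $\sigma$, and Carmichael's function $\lambda$. Pollack and
Vandehey proved that writing out the values of $f$ one after another, at
the positive integers or at the primes, produces a normal number in
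whichever base is used. We give a short elementary proof. Its one
arithmetic step is that each of $\phi$, $\sigma$, and $\lambda$ sends
large sets to large sets, and this follows from the trivial bound for the
mean value of the divisor function.
\end{abstract}
\maketitle

\section{Introduction}

Fix an integer $g\ge 2$. A real number is \emph{$g$-normal} if, for every
$k\ge 1$, each of the $g^k$ words of length $k$ has limiting frequency
$g^{-k}$ in its base $g$ expansion. The best known examples come from
concatenation. Champernowne \cite{champernowne33} obtained a $10$-normal
number by stringing together the positive integers, and Copeland and
Erd\H{o}s \cite{CE46} did the same with the primes. Their argument rests
on the scarcity of integers with badly distributed digits: there are too
few of them to account for a positive proportion of the primes.

Pollack and Vandehey \cite[Theorem 2]{PV15} brought this idea to bear on
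Euler's function $\phi(n)$, the sum $\sigma(n)$ of the divisors of $n$, and
the exponent $\lambda(n)$ of the unit group modulo $n$.

\begin{thmA}
Let $f=f_1\circ\dots\circ f_j$, with $j\ge 1$ and
$f_1,\dots,f_j\in\{\phi,\sigma,\lambda\}$. When the values of $f$ are
written in base $g$, the concatenations
\[ 0.f(1)f(2)f(3)f(4)\ldots \qquad\text{and}\qquad 0.f(2)f(3)f(5)f(7)\ldots, \]
taken over the positive integers and over the primes, are $g$-normal.
\end{thmA}

Their proof shows that sufficiently sparse sets have sparse preimages under
each $a\in\{\phi,\sigma,\lambda\}$. It divides the values $a(n)$ into three
classes. One is handled by a theorem of Friedlander, Pomerance, and
Shparlinski \cite{FPS01} on small values of $\lambda$, another by an
estimate of Hall and Tenenbaum for integers with many prime factors, and the
last by a bound for the frequency of $d\mid a(n)$, obtained by summing over
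the factorizations of $d$. A further argument shows that $f(n)$ usually has
enough digits. Finer information on preimages has since been found by
Pollack \cite{pollack19,pollack26} and Akande \cite{akande24}, by methods
that also count solutions of $d\mid a(n)$. We are not aware of a second
proof of Theorem A.

In this note, all of these arithmetic ingredients are replaced by one
statement about images.

\begin{thm}\label{thm:image}
There is an absolute constant $x_0$ with the following property. Let
$a\in\{\phi,\sigma,\lambda\}$, let $x\ge x_0$, and let $K$ be a real number
with $2^K\ge(\log x)^4$. Then for every set $\A$ of integers in $[1,x]$,
\[ \#\A\ge x/2^{K}\quad\Longrightarrow\quad \#a(\A)\ge x/2^{K^4}. \]
\end{thm}

The proof discards at most half of $\A$ and bounds the fibers of $a$ on
what is left, treating the three functions alike. As the conclusion has the
same shape as the hypothesis, the theorem can be iterated. This leads
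directly to normality.

\begin{thm}\label{thm:main}
Let $f$ and $j$ be as in Theorem A. Let $s_1<s_2<\cdots$ be positive
integers with
\begin{equation}\label{eq:growth}
 s_n\le n\exp\big((\log n)^{1/6^j}\big)
\end{equation}
for all large $n$. Then the base $g$ concatenation
$0.f(s_1)f(s_2)f(s_3)\ldots$ is $g$-normal.
\end{thm}

Condition \eqref{eq:growth} holds for $s_n=n$. It also holds for the $n$th
prime $p_n$, by Chebyshev's bound $p_n\ll n\log n$ for $n\ge 2$. So Theorem
\ref{thm:main} contains both halves of Theorem A. It also contains the
extension stated at the end of \cite[\S4]{PV15}. Chebyshev's bound is the
only estimate that we import.

Several of the ideas below are borrowed. The overall strategy is that of
\cite{CE46} and \cite{PV15}. From \cite[Lemmas 6 and 7]{PV15} we take
properties (ii) and (iii) of \S\ref{sec:arith}, and the idea of controlling
the factors of $a(n)$ through those of $n$ and of the numbers $a(p^e)$ with
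$p^e\parallel n$. That the divisors of $a(n)$ limit the possible prime
factors of $n$ is a classical observation; see Erd\H{o}s, Pomerance, and
Schmutz \cite{EPS91}, or the argument of Pomerance used in
\cite[\S3]{pollack26}. For $\phi$, it is known that a typical integer lies
in a small fiber: Luca and Pollack \cite{LP11} showed that the fiber
containing $n$ has size $\exp((\log\log n)^{2+o(1)})$ for almost all $n$.
What we add is that a very crude count of the fibers survives iteration and
suffices for all of Theorem A.

We treat digits in \S\ref{sec:digits}, prove Theorem \ref{thm:image} in
\S\ref{sec:arith}, and deduce Theorem \ref{thm:main} in \S\ref{sec:proof}.
Two by-products are recorded in \S\ref{sec:concluding}.

\subsection*{Notation}
Logarithms are natural. The letter $p$ denotes a prime, and $q$ denotes a
prime power $p^e$ with $e\ge1$. We write $q\parallel n$ if $q$ divides $n$
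and is coprime to $n/q$. The number of such $q$ is $\omega(n)$, and the
number of divisors of $n$ is $\tau(n)$. A \emph{word} is a finite string of
base $g$ digits, and $\nu(m;\w)$ counts the occurrences, possibly
overlapping, of the word $\w$ in the base $g$ expansion of the positive
integer $m$.

\section{Counting digits after Copeland and Erd\H{o}s}\label{sec:digits}

We need only a one-sided form of the lemma in \cite{CE46}. We include the
standard large deviation proof.

\begin{lem}\label{lem:digits}
Fix a word $\w$ of length $k\ge1$, and fix $0<\epsilon<g^{-k}/2$. There is a
$\delta\in(0,1)$ such that, for all large $\ell$, at most
$g^{(1-\delta)\ell}$ positive integers $m<g^\ell$ satisfy
\begin{equation}\label{eq:few}
 \nu(m;\w)<(g^{-k}-2\epsilon)\ell.
\end{equation}
\end{lem}

\begin{proof}
Put $\rho=g^{-k}$, $r=\lceil(1-\epsilon)\ell/k\rceil$, and $u=(r+1)k$. Then
$u\le(1-\epsilon)\ell+2k\le\ell$ for large $\ell$. Choose an integer $m$
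uniformly from $[0,g^\ell)$ and consider its last $u$ digits, allowing
leading zeros. For each $0\le i<k$, skip $i$ of these digits, cut the next
$rk$ into $r$ words of length $k$, and let $Z_i$ count how many of these
words equal $\w$. Each $Z_i$ is binomial with parameters $r$ and $\rho$.
Markov's inequality for $e^{-\epsilon Z_i}$, with
$1-e^{-\epsilon}\ge\epsilon-\epsilon^2/2$, gives
\[ \mathbf{P}\big(Z_i<(\rho-\epsilon)r\big)
 \le e^{\epsilon(\rho-\epsilon)r}\big(1-\rho(1-e^{-\epsilon})\big)^r
 \le e^{-\epsilon^2r/2}. \]
If $m\ge g^u$ and every $Z_i\ge(\rho-\epsilon)r$, then
\[ \nu(m;\w)\ge Z_0+\dots+Z_{k-1}\ge(\rho-\epsilon)(1-\epsilon)\ell
 \ge(\rho-2\epsilon)\ell. \]
So \eqref{eq:few} has at most $g^u+kg^\ell e^{-\epsilon^2r/2}$ solutions
$m<g^\ell$. Each term is smaller than $g^\ell$ by a factor exponential in
$\ell$.
\end{proof}

\section{Large sets have large images}\label{sec:arith}

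Each $a\in\{\phi,\sigma,\lambda\}$ has the following properties.
\begin{enumerate}
\item $a(n)$ is a multiple of $a(q)$ for each $q\parallel n$, and a divisor
of $\prod_{q\parallel n}a(q)$.
\item $a(q)\le 2q$.
\item For each $d$, at most $2\log x$ prime powers $q\le x$ have $a(q)=d$.
\end{enumerate}
Indeed, $a(n)$ is either the product or the least common multiple of the
$a(q)$ with $q\parallel n$, which gives (i). We have
$\phi(p^e)=p^{e-1}(p-1)$ and $\sigma(p^e)=1+p+\dots+p^e$, while
$\lambda(p^e)=\phi(p^e)$ except that $\lambda(2^e)=2^{e-2}$ for $e\ge3$.
These formulas give (ii). They also show that $a(p^e)$ is strictly
increasing in $p$ for fixed $e$. Since $p^e\le x$ forces $e\le 2\log x$,
we get (iii).

\begin{proof}[Proof of Theorem \ref{thm:image}]
By taking $x_0$ large, we may assume that both $x$ and $K$ are large. Set
\[ W(n)=\tau(n)+\sum_{q\parallel n}\tau(a(q)). \]
For $y\ge1$ we have
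$\sum_{d\le y}\tau(d)/d\le(\sum_{d\le y}1/d)^2\le(1+\log y)^2$. Hence, by
(ii) and (iii),
\begin{align*}
 \frac1x\sum_{n\le x}W(n)
 &\le\sum_{n\le x}\frac{\tau(n)}{n}+\sum_{q\le x}\frac{\tau(a(q))}{q}\\
 &\le(1+4\log x)\sum_{d\le 2x}\frac{\tau(d)}{d}
 \le\frac12(\log x)^4\le 2^{K-1}.
\end{align*}
Thus $W(n)>4^K$ for at most $x/2^{K+1}$ integers $n\le x$, and so the set
\[ \B=\{n\in\A: W(n)\le4^K\} \]
has at least $x/2^{K+1}$ elements. Using $2^{\omega(n)}\le\tau(n)$, and then
(i) together with $\tau(bc)\le\tau(b)\tau(c)$, we find that every $n\in\B$
satisfies
\begin{equation}\label{eq:typical}
 \omega(n)\le2K\qquad\text{and}\qquad
 \tau(a(n))\le\prod_{q\parallel n}\tau(a(q))\le(4^K)^{2K}=2^{4K^2}.
\end{equation}

Now fix $m\in a(\B)$. Let $\Q$ consist of $1$ and the prime powers $q\le x$
with $a(q)\mid m$. By (iii) and \eqref{eq:typical},
\[ \#\Q\le1+2\tau(m)\log x\le2^{5K^2}. \]
By (i) and \eqref{eq:typical}, any $n\in\B$ with $a(n)=m$ is a product of
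$\lfloor2K\rfloor$ elements of $\Q$, some of which may be $1$. There are
therefore at most $(\#\Q)^{2K}\le2^{10K^3}$ such $n$. Consequently,
\[ \#a(\A)\ge\#a(\B)\ge\frac{\#\B}{2^{10K^3}}
 \ge\frac{x}{2^{10K^3+K+1}}\ge\frac{x}{2^{K^4}}. \qedhere \]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix $k\ge1$. For a word $\w$ of length $k$, let $V_{\w}(N)$ count its
occurrences within the first $N$ digits of the concatenation. It is enough
to prove that every such $\w$ satisfies
\begin{equation}\label{eq:liminf}
 \liminf_{N\to\infty}V_{\w}(N)/N\ge g^{-k}.
\end{equation}
This is a familiar reduction: the $g^k$ ratios $V_{\w}(N)/N$ sum to at most
$1$, so \eqref{eq:liminf} forces each of them to tend to $g^{-k}$.

Fix $\w$ and $0<\epsilon<g^{-k}/2$. Let $n$ be the number of values
$f(s_1),f(s_2),\dots$ that are written out in full within the first $N$
digits. Then $n\to\infty$ with $N$, and we assume from now on that $N$ is
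large. Put
\[ K=(\log n)^{1/5^j}\qquad\text{and}\qquad x=\epsilon\,2^Kn, \]
and define the integer $\ell$ by $g^{\ell-1}\le x<g^\ell$. Note that
$\log x\sim\log n$ and $2^K\ge(\log x)^4$.

For $a\in\{\phi,\sigma,\lambda\}$ and $m\le x$, we have
$a(m)\le m\sum_{d\mid m}1/d\le m(1+\log x)$. Also,
$s_{n+1}(1+\log x)^j\le x$ by \eqref{eq:growth}. So the integers
$s_1,\dots,s_{n+1}$ stay in $[1,x]$ as we apply $f_j,f_{j-1},\dots,f_1$ in
turn. In particular, each of $f(s_1),\dots,f(s_{n+1})$ has at most $\ell$
digits, whence
\begin{equation}\label{eq:length}
 N\le(n+1)\ell.
\end{equation}

Let $\A$ be the set of those $s_i$, with $i\le n$, for which $m=f(s_i)$
satisfies \eqref{eq:few}. By Lemma \ref{lem:digits},
\begin{equation}\label{eq:smallimage}
 \#f(\A)\le g^{(1-\delta)\ell}\le(gx)^{1-\delta}.
\end{equation}
Suppose that $\#\A\ge\epsilon n=x/2^K$. We apply Theorem \ref{thm:image}
successively to $f_j,f_{j-1},\dots,f_1$, keeping the same $x$ and using the
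parameters $K,K^4,\dots,K^{4^{j-1}}$. Since
$K^{4^j}=(\log n)^{(4/5)^j}=o(\log x)$, this gives
\[ \#f(\A)\ge x/2^{K^{4^j}}=x^{1-o(1)}, \]
which contradicts \eqref{eq:smallimage} for large $N$.

Hence $\#\A<\epsilon n$. That is, for at least $(1-\epsilon)n$ indices
$i\le n$, the value $f(s_i)$ contains $\w$ at least
$(g^{-k}-2\epsilon)\ell$ times. By \eqref{eq:length},
\[ \frac{V_{\w}(N)}{N}\ge\frac{n}{n+1}(1-\epsilon)(g^{-k}-2\epsilon). \]
Letting $N\to\infty$ and then $\epsilon\to0$ proves \eqref{eq:liminf}. \qed

\begin{rmk}
The formal definitions in \cite[\S2]{PV15} list the digits of each value
starting from the least significant. Our proof covers that convention too:
apply Lemma \ref{lem:digits} to the reversal of $\w$.
\end{rmk}

\section{Concluding remarks}\label{sec:concluding}

\subsection{What became of the small values?}
We never needed a lower bound for $f(n)$. The reason is that \eqref{eq:few}
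compares $\nu(m;\w)$ with the common length $\ell$, so short integers are
already among the exceptions in Lemma \ref{lem:digits}. In fact, the rarity
of small values of $\lambda$, an input in \cite{PV15}, follows from Theorem
\ref{thm:image}. Take $\A=\{n\le x:\lambda(n)\le\sqrt x\}$ and
$K=(\frac12\log x)^{1/4}$. Then $\#\lambda(\A)\le\sqrt x<x/2^{K^4}$, and so
$\#\A<x/2^K$ for large $x$. Much stronger bounds are proved in
\cite{FPS01,pollack26}.

\subsection{Other functions}
We used nothing about $\phi$, $\sigma$, and $\lambda$ beyond (i)--(iii) and
the inequality $a(n)\le\sigma(n)$. These also hold for the multiplicative
functions whose values at $p^e$ are
\[ p^{e-1}(p+1),\qquad p^e-1,\qquad p^e+1,\qquad\text{or}\qquad p. \]
So in Theorem \ref{thm:main}, any of the $f_i$ may also be Dedekind's
function $\psi$, the unitary analogue of $\phi$ or $\sigma$, or the radical.

\end{document}
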